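\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\rgen}{r_{\mathrm{gen}}}
\newcommand{\rtyp}{r_{\mathrm{typ}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\len}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Typical ranks for real surfaces]{Typical ranks with respect to arbitrary real projective surfaces}
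\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every real projective surface with a smooth real point, embedded by a large multiple of an ample divisor, has quadratically many typical ranks. The largest of them is asymptotically between $4/3$ and $3/2$ times the generic rank.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a geometrically integral real projective variety with a smooth real point, and let $L$ be a very ample line bundle on it. The \emph{real rank} of $f\in H^0(X,L)^*$ is the least $r$ such that $f$ is a linear combination of the evaluations at $r$ real points of $X$. For a projective space this is the real Waring rank, and for a product of projective spaces it is the rank of a partially symmetric tensor, see e.g.\ \cite{Landsberg}.

If complex points are allowed, then almost all $f$ have the same rank, the \emph{generic rank} $\rgen(X,L)$. Alexander and Hirschowitz \cite{AH} proved that it has the expected value whenever $L$ is a large multiple of an ample line bundle $A$. For a surface this means that
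\begin{equation}\label{eq:generic}
\rgen(X,dA)=\Bigl\lceil \frac{h^0(X,dA)}{3}\Bigr\rceil=\frac16\,d^2A^2+O(d)\qquad (d\gg0).
\end{equation}

Over the real numbers, several ranks may be attained on sets with non-empty Euclidean interior. They are called \emph{typical}. Denote by $\rtyp(X,L)$ the largest one. By \cite[Theorem~2]{BT} and \cite[Theorem~1.1]{BBO}, the typical ranks are exactly the integers from $\rgen(X,L)$ to $\rtyp(X,L)$, and by \cite[Theorem~3]{BT} we have
\begin{equation}\label{eq:BT}
\rgen(X,L)\le \rtyp(X,L)\le 2\,\rgen(X,L).
\end{equation}
Hence the problem of finding all typical ranks of a real variety, see \cite[Introduction]{Ventura}, amounts to locating $\rtyp$ in this interval. For binary forms of degree $d$ one has $\rtyp=d$, close to the upper end \cite{ComonOttaviani,CausaRe,Blekherman}. Special varieties with points of very high real rank are constructed in \cite{BlekhermanSinn}.

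For surfaces, the available results concern particular embeddings. Ternary cubics have the single typical rank $4$, while $7\le\rtyp\le8$ for ternary quartics and $8\le\rtyp\le13$ for ternary quintics \cite{BBO}. The boundary between the lowest typical rank and the higher ones is studied in \cite{MMSV} for ternary forms of low degree, and in \cite{Ventura} for $\PP^1\times\PP^1$ in bidegree $(2,2d)$. These works leave open whether a given surface must have more than one typical rank in all embeddings of large degree, and whether the number of typical ranks can stay bounded.

We answer both questions for every surface, and we improve both sides of \eqref{eq:BT} by a constant factor.

\begin{theorem}[Theorems~\ref{thm:lower} and~\ref{thm:upper}]\label{thm:main}
Let $X$ be a smooth real projective surface with a real point, and let $A$ be an ample line bundle on $X$. Then, as $d\to\infty$,
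\[
\frac29\,d^2A^2-O(d)\ \le\ \rtyp(X,dA)\ \le\ \frac14\,d^2A^2+O(d).
\]
In particular, there are at least $\frac1{18}d^2A^2-O(d)$ typical ranks. If $A$ is very ample and $K_X\cdot A\le 2A^2$, then for all $d\ge1$ we have
\[
\rtyp(X,dA)\ \ge\ \frac29\,d\,(d-26)\,A^2 .
\]
\end{theorem}

The constants in the last inequality do not depend on $X$ or $A$. This allows us to treat all forms of bidegree $(a,b)$ with $\min(a,b)$ large (Corollary~\ref{cor:biforms}). The leading terms remain valid for singular surfaces (Corollary~\ref{cor:singular}). We do not determine the exact leading coefficient of $\rtyp$.

For the lower bound we degenerate $X$ to the cone over a curve without real points, so that all real points of $X$ tend to the vertex. It is then natural to count schemes supported at one point, as is done for another purpose in \cite{BJJM}. However, a limit of linear spans can be larger than the span of the limit scheme, see \cite{BB}. We control this by the Serre construction and Bogomolov's instability theorem \cite{Bogomolov}, as in Reider's method \cite{Reider}, together with elementary modifications in the manner of Langton \cite{Langton}. Here the Serre construction is obstructed, the obstruction being $f$ itself, and we carry it along through the modifications. The upper bound uses a criterion of Buczy\'nski and Micha{\l}ek \cite{BM}. For complex ternary forms, the coefficient $1/4$ is due to De Paris \cite{DeParis}.

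Section~\ref{sec:prelim} sets up the degeneration and a formalism for obstructed extensions. Section~\ref{sec:limits} describes the limits of apolar sets. Its central statement is Theorem~\ref{thm:limit}, which leads to the dimension count of Corollary~\ref{cor:count}. Section~\ref{sec:ranks} contains the two halves of Theorem~\ref{thm:main} and their consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Typical ranks and apolarity}

All surfaces are projective and geometrically integral, and real surfaces are assumed to have a smooth real point. We often write line bundles additively.

A finite set $Z\subset X$ is \emph{apolar} to $f\in H^0(X,L)^*$ if $f$ vanishes on $H^0(X,\cI_Z\otimes L)$. Thus $f$ has real rank at most $r$ if and only if some set of at most $r$ real points is apolar to it. Since the loci of given rank are semi-algebraic, $\rtyp(X,L)$ is the least $r$ for which the elements of real rank at most $r$ are dense. This gives at once the following.

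\begin{lemma}\label{lem:monotone}
Let $H^0(X',L')\to H^0(X,L)$ be an injective real linear map. Suppose that its transpose sends every evaluation at a real point of $X$ to a multiple of an evaluation at a real point of $X'$. Then $\rtyp(X',L')\le\rtyp(X,L)$. In particular, $\rtyp(X,L')\le\rtyp(X,L)$ if $L-L'$ has a non-zero section.
\end{lemma}

\subsection{Degeneration to a cone}\label{sec:cone}

Until the end of Section~\ref{sec:limits}, we fix a smooth real surface $X$, a very ample line bundle $H$ with $K_X\cdot H\le H^2$, and a smooth real curve $Q\in|H|$ without real points. Let $g$ be the genus of $Q$, and put $h=H^2$ and $\kappa=K_X\cdot H=2g-2-h$. Then
\begin{equation}\label{eq:numbers}
h\ge2,\qquad g-1\le h,\qquad -2h\le\kappa\le h .
\end{equation}

Embed $X$ in $\PP^n$ by $|H|$. Choose real coordinates such that $Q$ is cut out by $x_0$, and such that $x_0,x_1,x_2$ have no common zero on $X$. Let $S\subset\PP^n$ be the cone over $Q$ with vertex $v=(1:0:\cdots:0)$, and let $S^\circ=S\setminus\{v\}$. We denote by $\cX\subset\PP^n_{\RR[[t]]}$ the closure of the image of $X_{\RR((t))}$ under
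\begin{equation}\label{eq:scaling}
(x_0:x_1:\cdots:x_n)\longmapsto (t^{-1}x_0:x_1:\cdots:x_n).
\end{equation}
This is a flat family whose general fibre is identified with $X$. It is covered by the affine open sets $U_i=\{x_i\ne0\}$, $i=0,1,2$, whose intersections are written $U_{ij}$ and $U_{012}$.

Let $i\in\{1,2\}$. The function $x_0/x_i\colon X\cap\{x_i\ne0\}\to\mathbb A^1$ is smooth along $Q$. So its base change by $z\mapsto tz$ is smooth over $\RR[[t]]$, and therefore equals $U_i$. It follows that the special fibre of $\cX$ is $S$, possibly with an embedded point at $v$, and that $\cX^\circ=\cX\setminus\{v\}$ is smooth over the base. We write $\omega$ both for the relative canonical bundle of $\cX^\circ$ and for its restrictions to the fibres. Notice that a sheaf on the special fibre with no non-zero sections supported at $v$ is an $\cO_S$-module.

We keep this notation after a base change to $\RR[[u]]$ or $\CC[[u]]$, where $t$ is a power of $u$.

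Let $\pi\colon P=\PP_Q(\cO\oplus\cO(1))\to S$ be the standard resolution, which contracts a section $\Gamma\simeq Q$ to $v$. We regard $P$ as a complex surface, covered by the open sets $P_i=\pi^{-1}(S\cap U_i)$, and we write $H$ also for $\pi^*\cO(1)$. The classes $H$ and $\Gamma$ form a basis of the rational N\'eron--Severi group, and
\[
H^2=h,\quad \Gamma^2=-h,\quad H\cdot\Gamma=0,\quad K_P\cdot H=\kappa,\quad K_P\cdot\Gamma=\kappa+2h\ge0 .
\]
Since $K_P^2=8\chi(\cO_P)=8(1-g)$, the Riemann--Roch formula for a coherent sheaf $F$ of rank two on $P$ reads $4\chi(F)=c_1^2-4c_2+(c_1-K_P)^2$. In particular,
\begin{equation}\label{eq:RR}
4\chi(F)\le c_1(F)^2-4c_2(F)\qquad\text{if } c_1(F)\cdot H=\kappa .
\end{equation}
The \emph{degree} of a torsion-free sheaf on $S$ is the degree of its determinant on $Q\subset S^\circ$.

\subsection{Quasi-sheaves}

Let $T$ be a noetherian scheme covered by three open sets $T_0,T_1,T_2$. In our applications the cover is always the one induced by the $U_i$.

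\begin{definition}
A \emph{quasi-sheaf} $E$ on $T$ consists of coherent sheaves $E_i$ on $T_i$ and isomorphisms $\theta_{ij}\colon E_i|_{T_{ij}}\to E_j|_{T_{ij}}$ for $i<j$. Its \emph{defect} is the endomorphism $\theta_{02}^{-1}\theta_{12}\theta_{01}-\mathrm{id}$ of $E_0|_{T_{012}}$. A morphism of quasi-sheaves is a triple of morphisms commuting with the $\theta_{ij}$.
\end{definition}

Kernels and cokernels are formed on each $T_i$, and morphisms commute with defects. The quasi-sheaves with zero defect are the coherent sheaves.

Let $B,G$ be coherent sheaves on $T$. A homomorphism $\varphi\colon G|_{T_{012}}\to B|_{T_{012}}$ is a \v Cech $2$-cocycle with values in $\mathcal{H}om(G,B)$, so it has a class $[\varphi]\in\Ext^2(G,B)$, functorial in $G$ and $B$.

\begin{lemma}\label{lem:cech}
We have $[\varphi]=0$ if and only if there is an exact sequence of quasi-sheaves
\[
0\longrightarrow B\stackrel{\sigma}{\longrightarrow}E\stackrel{\tau}{\longrightarrow}G\longrightarrow0
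\]
in which $E$ has defect $\sigma\varphi\tau$.
\end{lemma}

\begin{proof}
Let $(J^\bullet,\partial)$ be an injective resolution of $B$. The sheaves $\mathcal{H}om(G,J^q)$ are flasque, so their \v Cech double complex computes $\Ext^\bullet(G,B)$. Hence $[\varphi]=0$ if and only if there are maps $a_i\colon G\to J^1$ on $T_i$ and $b_{ij}\colon G\to J^0$ on $T_{ij}$ with
\[
\partial a_i=0,\qquad \partial b_{ij}=a_j-a_i,\qquad b_{01}+b_{12}-b_{02}=\varphi .
\]
Given such maps, take $E_i=\{(x,y)\in G\oplus J^0:\partial y=a_ix\}$ and $\theta_{ij}(x,y)=(x,y+b_{ij}x)$. Conversely, given $E$, extend $B\to J^0$ to maps $\rho_i\colon E_i\to J^0$. Then $\partial\rho_i$ and $\rho_j\theta_{ij}-\rho_i$ factor through $G$, and yield maps $a_i$ and $b_{ij}$ as required.
\end{proof}

\section{Limits of apolar sets}\label{sec:limits}

In this section we work over $\CC[[u]]$, with fraction field $\KK$, and we fix an integer $m\ge1$. A section
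\[
\varphi\in H^0(U_{012},\omega(-2m))
\]
defines a linear functional on each fibre, as follows. On the general fibre, $\varphi$ is a \v Cech cocycle, and we denote its class by
\[
f_\varphi\in H^2(X_\KK,\omega(-2m))=H^0(X_\KK,2mH)^* .
\]
On the special fibre, put
\[
W=H^0(S^\circ,\cO(2m))=H^0(P,2mH).
\]
The two spaces agree because $2mH+i\Gamma$ has negative degree on $\Gamma$ for $i>0$. The reduction $\bar\varphi$ of $\varphi$ modulo $u$ is a cocycle on $P$, and we denote its class by
\[
\bar f_\varphi\in H^2(P,K_P-2mH)=W^* .
\]
Thus $\bar f_\varphi(w)$ is the class of $w\bar\varphi$ in $H^2(P,K_P)=\CC$. Our goal is to find what a small set apolar to $f_\varphi$ implies for $\bar f_\varphi$.

We begin by lifting sheaves from the cone to its resolution.

\begin{lemma}\label{lem:lift}
Let $F$ be a torsion-free sheaf of rank two on $S\cap U_0$. There is a vector bundle $\widetilde F$ on $P_0$, equal to $F^{\vee\vee}$ outside $\Gamma$, such that
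\[
F\subseteq\pi_*\widetilde F\qquad\text{and}\qquad \len R^1\pi_*\widetilde F\le12h .
\]
\end{lemma}

\begin{proof}
Start with any locally free extension $\widetilde F$ of $F^{\vee\vee}$ across $\Gamma$. Let $\xi\subset\widetilde F|_\Gamma$ be a line subbundle of maximal degree, let $\eta$ be the quotient, and put $\delta=\deg\xi-\deg\eta$. The kernel of $\widetilde F\to\eta$ is another locally free extension, and its restriction to $\Gamma$ is an extension of $\xi$ by $\eta(-\Gamma)$. Its invariant $\delta$ is therefore at most $|\delta-h|$, which is less than $\delta$ if $\delta>h/2$. So we may assume that $\delta\le h/2$.

After twisting by a multiple of $\Gamma$, we may also assume that $-h<\deg\widetilde F|_\Gamma\le h$. Then all line subbundles of $\widetilde F|_\Gamma$ and of its dual have degree at most $3h/4$. It follows that $H^0(\Gamma,\widetilde F(i\Gamma))=0$ for $i\ge1$. Hence no section of $F$ near $v$ has a pole along $\Gamma$, that is, $F\subseteq\pi_*\widetilde F$.

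By the theorem on formal functions and Serre duality,
\[
\len R^1\pi_*\widetilde F\le\sum_{i\ge0}h^1(\Gamma,\widetilde F(-i\Gamma))=\sum_{i\ge0}h^0(\Gamma,\widetilde F^\vee(i\Gamma)\otimes\omega_\Gamma).
\]
By \eqref{eq:numbers}, the line subbundles of the $i$-th bundle on the right have degree less than $(3-i)h$. This bundle thus has no sections for $i\ge3$. For $i\le2$ it has no non-zero section vanishing at $(3-i)h$ given points. So the sum is at most $2(3h+2h+h)=12h$.
\end{proof}

\begin{definition}\label{def:sequence}
Let $s$ be an integer. An \emph{$s$-sequence} is an exact sequence of quasi-sheaves
\[
0\longrightarrow B\longrightarrow E\longrightarrow G\longrightarrow0
\]
on $S$, where $B$ and $G$ are torsion-free sheaves of rank one, together with maps $\sigma\colon\omega(-m)\to B$ and $\tau\colon G\to\cO(m)$ on $S^\circ$, such that:
\begin{enumerate}
\item $\chi(B)+\chi(G)=s$ and $\deg B<\deg G$;
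\item there is an effective divisor $C$ on $S^\circ$ such that $\sigma$ and $\tau$ are isomorphisms outside $C$, and induce on $S^\circ$ isomorphisms $B^{\vee\vee}\simeq\omega(-m)(C)$ and $G^{\vee\vee}\simeq\cO(m)(-C)$.
\end{enumerate}
We use the letters $\sigma,\tau$ also for the composite maps $\omega(-m)\to E\to\cO(m)$.
\end{definition}

Condition (2) implies that $\deg B+\deg G=\kappa$. The next proposition shows that, when $E$ is a sheaf, it has a second filtration in which the degrees appear in the opposite order.

\begin{proposition}\label{prop:flip}
Consider an $s$-sequence with $s>12h$ in which $E$ has zero defect. Then there is an exact sequence $0\to G'\to E\to B'\to0$, with $G'$ and $B'$ torsion-free of rank one, such that the maps
\[
\omega(-m)\to B\to B',\qquad G'\to G\to\cO(m)
\]
satisfy conditions \textup{(1)} and \textup{(2)} with $B',G'$ in place of $B,G$.
\end{proposition}

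\begin{proof}
Lemma~\ref{lem:lift} gives a vector bundle $\widetilde E$ on $P$ such that $E\subseteq\pi_*\widetilde E$ with cokernel of finite length. By the Leray spectral sequence,
\[
s=\chi(E)\le\chi(\pi_*\widetilde E)\le\chi(\widetilde E)+12h .
\]
Hence $c_1(\widetilde E)^2>4c_2(\widetilde E)$ by \eqref{eq:RR}. Bogomolov's theorem \cite{Bogomolov} then provides an invertible subsheaf $\Lambda\subset\widetilde E$ such that $2\Lambda-c_1(\widetilde E)$ has positive square and positive intersection with every ample class. As $H$ is nef and $H^2>0$, the Hodge index theorem gives $2\Lambda\cdot H>\kappa$.

Let $G'\subset E$ be the saturated subsheaf with the same generic stalk as $\Lambda$, and let $B'=E/G'$. Then $\deg G'>\kappa/2>\deg B'$, and $\chi(B')+\chi(G')=\chi(E)=s$. This is condition (1).

Since $\deg B<\kappa/2$, the saturated subsheaves $B$ and $G'$ are distinct, so $B\cap G'=0$. Therefore $B\to B'$ and $G'\to G$ are injective, with the same cokernel $E/(B\oplus G')$. Let $D$ be the effective divisor on $S^\circ$ given by the lengths of this cokernel at the points of codimension one. Then $B'^{\vee\vee}\simeq B^{\vee\vee}(D)$ and $G'^{\vee\vee}\simeq G^{\vee\vee}(-D)$.

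On $S^\circ\setminus C$ the sheaf $E$ is locally free, so its saturated subsheaf $G'$ is invertible. There $G'\to G$ is a map of line bundles, and its cokernel is supported on $D$. Thus condition (2) holds with the divisor $C+D$.
\end{proof}

\begin{theorem}\label{thm:limit}
Let $Z\subset X(\KK)$ be a finite set apolar to $f_\varphi$, all of whose points specialize to $v$ in $\cX$. Assume that
\[
s:=2\chi(X,mH)-|Z|>12h .
\]
Then there exist an effective divisor $C$ on $P$ not containing $\Gamma$, an integer $b$, and a finite subscheme $Y\subset P$ supported on $C\cup\Gamma$, such that the class $M=2mH-2C+b\Gamma-K_P$ satisfies
\begin{equation}\label{eq:constraints}
M\cdot H>0,\qquad s+\len Y\le\tfrac14M^2+12h,
\end{equation}
and such that $\bar f_\varphi$ vanishes on the subspace
\[
W(C,b,Y)=H^0\bigl(P,\cI_Y(2mH-2C+b\Gamma)\bigr)\subseteq W .
\]
\end{theorem}

\begin{proof}
We view $\varphi$ as a map $\cO(m)\to\omega(-m)$ on $U_{012}$. For $e\ge0$, call \emph{model of level $e$} a quasi-sheaf $\cE$ on $\cX$, flat over $\CC[[u]]$, with maps $\sigma\colon\omega(-m)\to\cE$ and $\tau\colon\cE\to\cO(m)$ on $\cX^\circ$, such that:
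\begin{itemize}
\item the defect of $\cE$ is $u^e\sigma\varphi\tau$;
\item $\cE/u\cE$ is the middle term of an $s$-sequence whose maps are the reductions of $\sigma$ and $\tau$.
\end{itemize}

\smallskip
\emph{Step 1: there is a model of some level.}
The set $Z$ is closed in $\cX^\circ$ and does not meet the special fibre. Let $\iota\colon\cX^\circ\to\cX$ be the inclusion, and put
\[
\cB=\iota_*\omega(-m),\qquad \cG=\iota_*\cI_Z(m).
\]
These sheaves are coherent, because $v$ has codimension three in the integral excellent scheme $\cX$ \cite[5.11.1]{EGA}. They have no $u$-torsion, so they are flat. By left exactness of $\iota_*$, their special fibres $B$ and $G$ embed in the direct images of the line bundles $\omega(-m)$ and $\cO(m)$ on $S^\circ$. Hence $B$ and $G$ are torsion-free of rank one on $S$. Flatness and Serre duality on $X$ give
\[
\chi(B)=\chi(X,mH),\qquad\chi(G)=\chi(X,mH)-|Z| .
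\]
Moreover $\deg B=\kappa-mh<mh=\deg G$.

By Serre duality, the class of $\varphi$ in $\Ext^2_{X_\KK}(\cI_Z(m),\omega(-m))$ is the restriction of $f_\varphi$ to $H^0(X_\KK,\cI_Z(2m))$, which is zero. So Lemma~\ref{lem:cech} gives an exact sequence of quasi-sheaves on $X_\KK$,
\[
0\longrightarrow\cB_\KK\stackrel{\sigma_\KK}{\longrightarrow}E_\KK\stackrel{\tau}{\longrightarrow}\cG_\KK\longrightarrow0,
\]
with defect $\sigma_\KK\varphi\tau$. For each $i$, lift finitely many generators of $\cG(U_i)$ to $E_\KK$, and let $\mathcal N_i$ be the $\cO_{U_i}$-module that the lifts generate. Put $\sigma=u^{-e}\sigma_\KK$ and $\cE_i=\mathcal N_i+\sigma(\cB)$.

The module $\mathcal N_i\cap\ker\tau$ is finitely generated, so it lies in $\sigma(\cB)$ for $e\gg0$. On $U_{ij}$, each generator of $\theta_{ij}(\mathcal N_i)$ differs from a section of $\mathcal N_j$ by a section of $\ker\tau$, and conversely. So we also have $\theta_{ij}(\cE_i)=\cE_j$ for $e\gg0$. We obtain an exact sequence $0\to\cB\to\cE\to\cG\to0$ with defect $u^e\sigma\varphi\tau$. This is a model of level $e$, with $C=0$.

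\smallskip
\emph{Step 2: there is a model of level $0$.}
Let $\cE$ be a model of level $e\ge1$. Then $E=\cE/u\cE$ has zero defect, and Proposition~\ref{prop:flip} gives a sequence $0\to G'\to E\to B'\to0$. Let $\cE'$ be the kernel of $\cE\to B'$, so that $u\cE\subset\cE'\subset\cE$. It is flat, and we have the exact sequence
\[
0\longrightarrow u\cE/u\cE'\longrightarrow\cE'/u\cE'\longrightarrow\cE'/u\cE\longrightarrow0,
\]
whose first term is isomorphic to $B'$ and whose last term is $G'$. Put $\sigma'=u\sigma$ and $\tau'=\tau|_{\cE'}$. Their reductions are given by the maps $\omega(-m)\to B\to B'$ and $G'\to G\to\cO(m)$, so we have again an $s$-sequence. The defect of $\cE'$ is the restriction of $u^e\sigma\varphi\tau$, which is $u^{e-1}\sigma'\varphi\tau'$. Thus $\cE'$ is a model of level $e-1$, and we conclude by induction.

\smallskip
\emph{Step 3: passage to $P$.}
The special fibre of a model of level $0$ is an $s$-sequence $0\to B\to E\to G\to0$ with defect $\sigma\bar\varphi\tau$. Denote by $C$ also the closure in $P$ of its divisor. Apply Lemma~\ref{lem:lift} to $E_0$, and take the double duals of $E_1$ and $E_2$. Since $v\notin U_1\cup U_2$, this gives a locally free quasi-sheaf $\widetilde E$ on $P$, still with defect $\sigma\bar\varphi\tau$.

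Let $\widetilde B\subset\widetilde E$ be the saturation of $B$. The defect acts as zero on $\widetilde B$ and on $\widetilde E/\widetilde B$, so both are sheaves. We get an exact sequence
\begin{equation}\label{eq:onP}
0\longrightarrow\widetilde B\longrightarrow\widetilde E\longrightarrow\widetilde G\otimes\cI_Y\longrightarrow0,
\end{equation}
with $\widetilde B,\widetilde G$ line bundles and $Y$ finite. By condition (2), the scheme $Y$ is supported on $C\cup\Gamma$, and $M=\widetilde G-\widetilde B$ has the form $2mH-2C+b\Gamma-K_P$. By condition (1), we have $M\cdot H>0$.

Let $G^+$ be the image of $\pi_*\widetilde E$ in $\pi_*(\widetilde G\otimes\cI_Y)$. The inclusion $E\subseteq\pi_*\widetilde E$ induces inclusions $B\subseteq\pi_*\widetilde B$ and $G\subseteq G^+$ with cokernels of finite length. We also have the exact sequence
\[
0\to G^+\to\pi_*(\widetilde G\otimes\cI_Y)\to R^1\pi_*\widetilde B\to R^1\pi_*\widetilde E_0\to R^1\pi_*(\widetilde G\otimes\cI_Y)\to0,
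\]
whose last three terms are supported at $v$. Therefore
\begin{align*}
s&\le\chi(\pi_*\widetilde B)+\chi(G^+)
=\chi(\widetilde B)+\chi(\widetilde G\otimes\cI_Y)+\len R^1\pi_*\widetilde E_0\\
&\le\tfrac14M^2-\len Y+12h,
\end{align*}
where we applied \eqref{eq:RR} to $\widetilde B\oplus(\widetilde G\otimes\cI_Y)$. This proves \eqref{eq:constraints}.

Finally, by Lemma~\ref{lem:cech} and \eqref{eq:onP}, the class of $\sigma\bar\varphi\tau$ in $\Ext^2(\widetilde G\otimes\cI_Y,\widetilde B)$ is zero. A section $\psi$ of $\cI_Y(K_P+M)$ is a map $\widetilde B\otimes\omega_P^{-1}\to\widetilde G\otimes\cI_Y$. Pulling back by $\psi$, we find that the cocycle $w\bar\varphi$ has zero class in $H^2(P,K_P)$, where $w=\sigma\tau\psi\in W$. Now $\sigma\tau$ is an equation of $2C$ on $S^\circ$, so these sections $w$ fill $W(C,b,Y)$.
\end{proof}

Because $Y$ lies on a curve, it depends on at most $\len Y$ parameters rather than $2\len Y$. This leads to the following bound.

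\begin{corollary}\label{cor:count}
There is a proper Zariski closed subset $\Sigma\subset W^*$, independent of the base change $t\mapsto u^k$, with the following property. If $\bar f_\varphi\notin\Sigma$, and if $Z\subset X(\KK)$ is apolar to $f_\varphi$ and specializes to $v$, then
\[
|Z|\ge\tfrac19\,(8m^2-20m-154)\,h .
\]
\end{corollary}

\begin{proof}
Put $s_0=\bigl(\tfrac19(m+1)^2+m+15\bigr)h$. Consider all triples $(C,b,Y)$ of the kind appearing in Theorem~\ref{thm:limit} which satisfy \eqref{eq:constraints} with $s_0$ in place of $s$. Let $\Sigma$ be the closure of the union of the annihilators of the spaces $W(C,b,Y)$. We claim that $\Sigma\ne W^*$.

Write $y=\len Y$, and write numerically $M\equiv\alpha H+\beta\Gamma$ and $C\equiv\gamma H-\gamma'\Gamma$. Intersecting $C$ with $\Gamma$ and with a fibre of the ruling, we get $0\le\gamma'\le\gamma$. From \eqref{eq:constraints} we get $\alpha>0$ and $\alpha^2-\beta^2>\frac49(m+1)^2$. From the definition of $M$ and \eqref{eq:numbers} we get $\alpha+2\gamma\le2m+2$. Hence
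\begin{equation}\label{eq:range}
|\beta|<\alpha,\qquad \alpha+\gamma\le 2m+2,\qquad \gamma<\tfrac23(m+1).
\end{equation}
In particular, there are only finitely many possibilities for $b$, for $y$ and for the numerical class of $C$. Fix one of them.

Restricting the bundles $C-iH$ to the curve $Q\in|H|$, we obtain
\[
h^0(P,C)\le\sum_{0\le i\le\gamma}\bigl((\gamma-i)h+1\bigr)\le\tfrac18(2\gamma+1)^2h+\gamma+1 .
\]
Since $\mathrm{Pic}^0(P)$ has dimension $g$, it follows from \eqref{eq:numbers} that $C$ depends on at most $(\frac12\gamma^2+\gamma+2)h$ parameters. By Brian\c con's theorem \cite{Briancon}, the subschemes of length $l$ supported at a given point of a smooth surface form a family of dimension $l-1$. So, for given $C$, the scheme $Y$ depends on at most $y$ parameters. The pairs $(C,Y)$ thus form a family of dimension at most
\begin{equation}\label{eq:parameters}
y+\bigl(\tfrac12\gamma^2+\gamma+2\bigr)h .
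\end{equation}

On the other hand, $H^2(P,K_P+M)=0$ since $M\cdot H>0$, and
\[
M\cdot K_P=\alpha\kappa+\beta(\kappa+2h)\ge-2\alpha h .
\]
By Riemann--Roch and \eqref{eq:constraints},
\begin{equation}\label{eq:conditions}
\dim W(C,b,Y)\ge\tfrac12M^2-(\alpha+1)h-y\ge2s_0+y-(\alpha+25)h .
\end{equation}
By \eqref{eq:range}, the right-hand side of \eqref{eq:conditions} exceeds \eqref{eq:parameters} by at least
\[
2s_0-\bigl(\tfrac29(m+1)^2+2m+29\bigr)h=h>0 .
\]
So the annihilators sweep out a constructible set of dimension less than $\dim W^*$, and the claim is proved.

Now let $\varphi$ and $Z$ be as in the statement. Since $s_0>12h$ and $\bar f_\varphi\notin\Sigma$, Theorem~\ref{thm:limit} forces $2\chi(X,mH)-|Z|\le s_0$. Kodaira vanishing gives $h^1(\cO_X)\le g$, so that $\chi(\cO_X)\ge-h$ and
\[
2\chi(X,mH)=m^2h-m\kappa+2\chi(\cO_X)\ge(m^2-m-2)h .
\]
Subtracting $s_0$ gives the stated bound.
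\end{proof}

\section{Typical ranks for real surfaces}\label{sec:ranks}

We now return to the real numbers. The lower bound is Theorem~\ref{thm:lower}, and the upper bound is Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:lower}
Let $X$ be a smooth real surface and $A$ an ample line bundle on it.
\begin{enumerate}
\item If $A$ is very ample and $K_X\cdot A\le2A^2$, then $\rtyp(X,dA)\ge\frac29d(d-26)A^2$ for all $d\ge1$.
\item In general, $\rtyp(X,dA)\ge\frac29d^2A^2-O(d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (1), where we may assume that $d\ge27$. Put $H=2A$ and $m=\lfloor d/4\rfloor$. The real sections of $H$ with no zero on $X(\RR)$ form a Euclidean open set, which contains the sum of the squares of a basis of $H^0(X,A)$. By Bertini's theorem one of them defines a smooth curve $Q$. Since $K_X\cdot H\le H^2$, we are in the situation of Section~\ref{sec:cone}, with $h=4A^2$. Let $r=\rtyp(X,2mH)$.

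The map $H^0(P_{012},K_P-2mH)\to H^2(P,K_P-2mH)=W^*$ is surjective. Indeed, the sets $P_1$, $P_2$ and $P_{ij}$ are affine, and $P_0$ has no coherent cohomology in degree two, because it is proper over an affine scheme with fibres of dimension at most one. As the real sections span the source, their images are Zariski dense in $W^*$. So there is a real section $\bar\varphi$ whose class lies outside the set $\Sigma$ of Corollary~\ref{cor:count}.

Since $U_{012}$ is affine, $\bar\varphi$ lifts to a section $\varphi_0\in H^0(U_{012},\omega(-2m))$ over $\RR[[t]]$. Choose further sections $\varphi_1,\dots,\varphi_N$ over $\RR[[t]]$ such that the $f_{\varphi_i}$, $1\le i\le N$, form a basis of $H^0(X_{\RR((t))},2mH)^*$.

Let $R$ be the real closed field of real Puiseux series in $t$. The density of the elements of rank at most $r$ is a first-order statement. By the Tarski--Seidenberg principle \cite[Chapter~5]{BCR} it holds over $R$ as well. The functionals $f_{\varphi_0}+\sum_i\varepsilon_if_{\varphi_i}$, with $\varepsilon_i\in R$ infinitesimal, form a non-empty open set. Hence one of them has an apolar set $Z\subset X(R)$ with $|Z|\le r$.

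The $\varepsilon_i$ and the points of $Z$ are defined over $\RR((u))$ for some root $u$ of $t$. Put $\varphi=\varphi_0+\sum_i\varepsilon_i\varphi_i$. Then $\varphi$ is defined over $\RR[[u]]$ and reduces to $\bar\varphi$, so $\bar f_\varphi\notin\Sigma$.

The functions $x_i/x_0$ are bounded on the compact set $X(\RR)$, because $Q$ has no real points. The same real bounds hold on $X(R)$. By \eqref{eq:scaling}, every point of $Z$ therefore specializes to $v$. Now Lemma~\ref{lem:monotone}, Corollary~\ref{cor:count} and the inequality $4m\ge d-3$ give
\[
\rtyp(X,dA)\ge r\ge\tfrac49(8m^2-20m-154)A^2\ge\tfrac29(d^2-16d-269)A^2\ge\tfrac29d(d-26)A^2 .
\]

For (2), choose $e$ such that $eA$ satisfies the hypotheses of (1). For $d\gg0$ we can write $d=ed'+d''$, where $d''$ is bounded and $d''A$ has a non-zero section. Then $\rtyp(X,dA)\ge\rtyp(X,d'eA)$ by Lemma~\ref{lem:monotone}, and we apply (1).
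\end{proof}

For the upper bound we need complete intersections made of real points. The first half of the following proof is a variant of an argument of Scheiderer \cite[Section~2]{Scheiderer}.

\begin{lemma}\label{lem:real}
Let $X$ be a smooth real surface and $H$ a very ample line bundle. There is an integer $b\ge1$ such that, for every positive multiple $a$ of $b$, some two real curves in $|aH|$ meet transversally and only in real points.
\end{lemma}

\begin{proof}
Let $x$ be a real section of $H$ defining a smooth curve $D$ with a real point. Choose $l\ge1$ such that $n=lH^2$ is at least twice the genus of $D$. The map
\[
D(\RR)^n\longrightarrow\mathrm{Pic}^0(D)(\RR),\qquad(p_1,\dots,p_n)\longmapsto p_1+\cdots+p_n-lH,
\]
is a submersion at a general point, and torsion points are dense in the compact abelian Lie group on the right. So there is a sum $\Delta$ of $n$ distinct real points with $e\Delta\sim elH|_D$ for some $e\ge1$. Put $b=el$. After replacing $e$ by a multiple, we may assume that $H^0(X,bH)\to H^0(D,bH)$ is surjective.

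The system $|\Delta|$ has no base points, and its real members near $\Delta$ consist of distinct real points. The sum of $e$ pairwise disjoint such members is cut out by a real section $w\in H^0(X,bH)$. Thus $x=0$ and $w=0$ meet transversally and only in real points, and this persists under small real perturbations. It remains to take a product of $a$ general real sections near $x$, and a product of $a/b$ general real sections near $w$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $X$ be a smooth real surface and $L$ a very ample line bundle. Suppose that two real curves in a linear system $|N|$ meet transversally in a non-empty set $Z$ of real points. Assume that $K_X+2N-L$ is globally generated, and that $H^0(X,L-2N)=H^1(X,L-3N)=0$. Then every element of $H^0(X,L)^*$ has real rank at most $N^2$.
\end{proposition}

\begin{proof}
Let $F_1,F_2$ be equations of the two curves, and choose a real section $\eta$ of $K_X+2N-L$ with no zero on $Z$. The residue theorem \cite[Chapter~5]{GH} gives
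\[
\sum_{p\in Z}\frac{w\,\eta}{dF_1\wedge dF_2}(p)=0\qquad\text{for all }w\in H^0(X,L).
\]
Hence there are non-zero real vectors $z_p$ of the affine cone $\widehat X\subset H^0(X,L)^*$, lying over the points $p\in Z$, whose sum is zero.

The resolution $0\to\cO(-3N)^{2}\to\cO(-2N)^{3}\to\cI_Z^2\to0$ shows that $H^0(X,\cI_Z^2\otimes L)=0$. Equivalently, the tangent spaces to $\widehat X$ at the points $z_p$ span $H^0(X,L)^*$. We conclude as in \cite[Lemma~2.1]{BM}. The addition map $\widehat X(\RR)^{|Z|}\to H^0(X,L)^*$ is a submersion at a point that maps to zero. So its image is a cone containing a neighbourhood of zero, and hence it is the whole space.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $X$ be a smooth real surface and $A$ an ample line bundle on it. Then every element of $H^0(X,dA)^*$ has real rank at most $\frac14d^2A^2+O(d)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:real} to a very ample multiple $H=eA$. Choose $d_0\ge1$ such that $K_X+jA$ is globally generated for all $j\ge d_0$. Let $a$ be the least multiple of $b$ with $2ae\ge d+d_0$, and put $N=aH$ and $L=dA$. Then $2N-L$ and $3N-L$ are ample, so Kodaira vanishing shows that Proposition~\ref{prop:upper} applies. Finally $N^2=(ae)^2A^2$ and $ae=d/2+O(1)$.
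\end{proof}

Together with \eqref{eq:generic}, and with the fact that the typical ranks form an interval starting at $\rgen$, this completes the proof of Theorem~\ref{thm:main}.

Next we consider forms of bidegree $(a,b)$ on $\PP^1\times\PP^1$. For $a,b\ge3$ their generic rank is $\lceil(a+1)(b+1)/3\rceil$, see \cite{CGG}. No bound on the ratio $b/a$ is needed in the following statement.

\begin{corollary}\label{cor:biforms}
For all $1\le a\le b$ we have
\[
\frac49\,ab\Bigl(1-\frac{28}{\lfloor\sqrt a\rfloor}\Bigr)\le\rtyp\bigl(\PP^1\times\PP^1,\cO(a,b)\bigr)\le\frac12(a+3)(b+3).
\]
\end{corollary}

\begin{proof}
Put $d=\lfloor\sqrt a\rfloor$ and $A=\cO(\lfloor a/d\rfloor,\lfloor b/d\rfloor)$. Then $d^2A^2\ge2ab(1-1/d)^2$, and the lower bound follows from Theorem~\ref{thm:lower}(1) and Lemma~\ref{lem:monotone}. For the upper bound, apply Proposition~\ref{prop:upper} with $N=\cO(\lceil a/2\rceil+1,\lceil b/2\rceil+1)$, taking two general unions of real lines of the two rulings.
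\end{proof}

\begin{corollary}\label{cor:singular}
Let $X$ be a real surface, possibly singular, and let $A$ be very ample. Then
\[
\bigl(\tfrac29-o(1)\bigr)d^2A^2\le\rtyp(X,dA)\le\bigl(\tfrac14+o(1)\bigr)d^2A^2 .
\]
\end{corollary}

\begin{proof}
Let $\rho\colon X'\to X$ be a real resolution which is an isomorphism over the smooth locus. Since $\rho^*A$ is big and nef, there are real effective divisors $D^+$ and $D^-$ on $X'$ such that $A_e^\pm=e\rho^*A\pm D^\pm$ is ample for all $e\gg0$. For some $d_0$ there is a non-zero real section $c$ of $d_0A$ which multiplies $\rho_*\cO_{X'}$ into the ideal of the singular locus of $X$. Using $c$, a section of $A$ and the equations of $D^\pm$, we get injections
\[
H^0\bigl(X',\lfloor(d-d_0)/e\rfloor A_e^-\bigr)\longrightarrow H^0(X,dA)\longrightarrow H^0\bigl(X',\lceil d/e\rceil A_e^+\bigr).
\]
Both satisfy the hypothesis of Lemma~\ref{lem:monotone}; for the first one, note that its image vanishes at the singular points. We apply Theorem~\ref{thm:main} on $X'$, and then let $e\to\infty$, so that $(A_e^\pm)^2/e^2\to A^2$.
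\end{proof}

\begin{remark}
For every real surface, all the limit points of the ratio $\rtyp(X,dA)/\rgen(X,dA)$ thus lie in $[4/3,3/2]$. We do not know whether the ratio converges, nor whether its limit would depend on the surface or on its real structure. The proof of the lower bound uses the reality of the apolar set only to keep it away from the curve $Q$, so an improvement would have to use it in some further way.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} J.~Alexander and A.~Hirschowitz, \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. \textbf{140} (2000), 303--325.

\bibitem{BBO} A.~Bernardi, G.~Blekherman, and G.~Ottaviani, \emph{On real typical ranks}, Boll. Unione Mat. Ital. \textbf{11} (2018), 293--307.

\bibitem{Blekherman} G.~Blekherman, \emph{Typical real ranks of binary forms}, Found. Comput. Math. \textbf{15} (2015), 793--798.

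\bibitem{BlekhermanSinn} G.~Blekherman and R.~Sinn, \emph{Real rank with respect to varieties}, Linear Algebra Appl. \textbf{505} (2016), 344--360.

\bibitem{BT} G.~Blekherman and Z.~Teitler, \emph{On maximum, typical and generic ranks}, Math. Ann. \textbf{362} (2015), 1021--1031.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{Bogomolov} F.~A.~Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. \textbf{13} (1979), 499--555.

\bibitem{Briancon} J.~Brian\c con, \emph{Description de $\mathrm{Hilb}^n\,\CC\{x,y\}$}, Invent. Math. \textbf{41} (1977), 45--89.

\bibitem{BB} W.~Buczy\'nska and J.~Buczy\'nski, \emph{On differences between the border rank and the smoothable rank of a polynomial}, Glasg. Math. J. \textbf{57} (2015), 401--413.

\bibitem{BJJM} J.~Buczy\'nski, T.~Januszkiewicz, J.~Jelisiejew, and M.~Micha{\l}ek, \emph{Constructions of $k$-regular maps using finite local schemes}, J. Eur. Math. Soc. \textbf{21} (2019), 1775--1808.

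\bibitem{BM} J.~Buczy\'nski and M.~Micha{\l}ek, \emph{The asymptotics of maximal rank of three-way tensors}, preprint, arXiv:2611.34052, 2026.

\bibitem{CGG} M.~V.~Catalisano, A.~V.~Geramita, and A.~Gimigliano, \emph{Higher secant varieties of Segre--Veronese varieties}, Projective varieties with unexpected properties, de Gruyter, Berlin, 2005, pp.~81--107.

\bibitem{CausaRe} A.~Causa and R.~Re, \emph{On the maximum rank of a real binary form}, Ann. Mat. Pura Appl. \textbf{190} (2011), 55--59.

\bibitem{ComonOttaviani} P.~Comon and G.~Ottaviani, \emph{On the typical rank of real binary forms}, Linear Multilinear Algebra \textbf{60} (2012), 657--667.

\bibitem{DeParis} A.~De~Paris, \emph{The asymptotic leading term for maximum rank of ternary forms of a given degree}, Linear Algebra Appl. \textbf{500} (2016), 15--29.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, New York, 1978.

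\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{24} (1965).

\bibitem{Landsberg} J.~M.~Landsberg, \emph{Tensors: geometry and applications}, Grad. Stud. Math., vol.~128, Amer. Math. Soc., Providence, 2012.

\bibitem{Langton} S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975), 88--110.

\bibitem{MMSV} M.~Micha{\l}ek, H.~Moon, B.~Sturmfels, and E.~Ventura, \emph{Real rank geometry of ternary forms}, Ann. Mat. Pura Appl. \textbf{196} (2017), 1025--1054.

\bibitem{Reider} I.~Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. \textbf{127} (1988), 309--316.

\bibitem{Scheiderer} C.~Scheiderer, \emph{Sums of squares of regular functions on real algebraic varieties}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1039--1069.

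\bibitem{Ventura} E.~Ventura, \emph{Real rank boundaries and loci of forms}, Linear Multilinear Algebra \textbf{67} (2019), 1404--1419.

\end{thebibliography}

\end{document}
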